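\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ad}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\st}{\operatorname{st}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A gap theorem for linear patterns in uniform sets}
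\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How few copies of a linear pattern can a $U^s$-uniform subset of $\Z/N\Z$ of density $\alpha$ contain? For every pattern and every $s\ge2$, we show that the minimum density of copies is either at least quasipolynomial in $\alpha$ or at most $\exp(-\alpha^{-c})$, and we give a linear algebraic criterion that decides which. The second alternative occurs even for patterns that no dense uniform set can avoid.

The main tool turns an arbitrary uniform set with few copies into a coloring with few copies of an associated color pattern. In particular, Ruzsa's question on 4-term progressions in Fourier uniform sets is equivalent to the coloring question of Deng, Tidor, and Zhao. They had proved this equivalence for one family of constructions.
\end{abstract}

\maketitle

\section{Introduction}

A sufficiently uniform set contains a given linear pattern about as often as a random set of the same density does. For $k$-term arithmetic progressions ($k$-APs), uniformity in the Gowers $U^{k-1}$ norm is enough~\cite{Gow01}. For a general pattern, the required norm was predicted by Gowers and Wolf~\cite{GW10}, and their prediction is now a theorem~\cite{GT10a,Alt22a,Man21}. Much less is known about sets that are uniform, but not uniform enough. The number of copies may then differ from the random estimate. This paper is about how small it can be.

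\subsection{Uniform sets with few copies of a pattern}

A \emph{pattern} is a tuple $\Psi=(\psi_1,\dots,\psi_k)$ of $k\ge2$ pairwise linearly independent integer linear forms on $\Z^d$. After discarding redundant variables, we assume that $\Psi\colon\Z^d\to\Z^k$ is injective. A \emph{copy} of $\Psi$ in a set $A$ is a vector $x$ with $\psi_i(x)\in A$ for all $i$. For $A\subset\Z/N\Z$, let $\Lambda_\Psi(A)$ be the proportion of $x\in(\Z/N\Z)^d$ that are copies in $A$.

\begin{definition}[Minimum density in a uniform set]
For $s\ge2$ and $0<\alpha<1$, let $\rho_{\Psi,s}(\alpha)$ be the infimum of $\liminf\Lambda_\Psi(A_N)$ over all sequences $A_N\subset\Z/N\Z$, with $N\to\infty$ along any subsequence, such that $\norm{1_{A_N}-\alpha}_{U^s}\to0$. When $\Psi$ is a $k$-AP and $s=k-2$, we write $\rho_k(\alpha)$.
\end{definition}

The case $s=2$ is Fourier uniformity. Gowers~\cite{Gow20} showed that $\rho_4(\alpha)$ can be less than $\alpha^4$ (see also Wolf~\cite{Wol10}), and Ruzsa~\cite[Problem 3.2]{CL07} asked whether it decays faster than every power of $\alpha$. Deng, Tidor, and Zhao~\cite{DTZ} proved $\rho_4(\alpha)=O(\alpha^{4.406})$, which Shi and Dong~\cite{SD26} improved to $O_\epsilon(\alpha^{5-\epsilon})$. The paper~\cite{DTZ} also proves an upper bound $\alpha^{c\log(1/\alpha)}$ for odd $k\ge5$ and for asymmetric one-dimensional patterns.

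All of these patterns are translation invariant. Lower bounds for them come from Szemer\'edi's theorem and ignore the uniformity. We use the following recent form of that theorem.

\begin{theorem}[{OpenAI \cite[Theorem 1.1]{OAI26}}]\label{thm:sz}
For every $k\ge3$ there is $C$ such that every subset of $[N]$ of density $\beta$ contains a non-trivial $k$-AP, provided that $\log N\ge C(2+\log(1/\beta))^C$.
\end{theorem}

A pattern that is not translation invariant is avoided by some dense set, so any lower bound for it has to use uniformity.

\subsection{The gap theorem}

A \emph{relation of degree $j$} is a vector $\xi\in\Q^k$ such that $\sum_i\xi_i\psi_i^j=0$ as a polynomial. There are no nonzero relations of degree $j\ge k-1$.

\begin{definition}[Admissible partition]
A partition $\cP$ of $[k]$ is \emph{$s$-admissible} if $\sum_{i\in B}\xi_i=0$ for every block $B\in\cP$ and every relation $\xi$ of degree at least $s$.
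\end{definition}

\begin{definition}[Triangular partition]
A partition $\cP$ of $[k]$ is \emph{triangular} if its blocks can be grouped into levels $Q_1,\dots,Q_m\subset[k]$, and there are vectors $e_1,\dots,e_m\in\Z^d$ and nonzero integers $(\lambda_B)_{B\in\cP}$, such that for all $i\in B\subset Q_\ell$,
\[
\psi_i(e_1)=\dots=\psi_i(e_{\ell-1})=0\qquad\text{and}\qquad\psi_i(e_\ell)=\lambda_B.
\]
\end{definition}

Both conditions can be checked by linear algebra. Here is our main result. Throughout, constants may depend on $\Psi$ and $s$.

\begin{theorem}[Gap theorem]\label{thm:gap}
Let $\Psi$ be a pattern and let $s\ge2$. There are $C,c>0$ such that the following hold.
\begin{enumerate}[(a)]
\item If some $s$-admissible partition is triangular, then $\rho_{\Psi,s}(\alpha)\ge\exp(-C\log^C(2/\alpha))$ for all $0<\alpha<1$.
\item Otherwise, $\rho_{\Psi,s}(\alpha)\le\exp(-\alpha^{-c})$ for all sufficiently small $\alpha$.
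\end{enumerate}
\end{theorem}

The two known sources of lower bounds are the extreme cases of (a). Translation invariance makes the one-block partition admissible and triangular. In the setting of Gowers and Wolf there are no nonzero relations of degree at least $s$, and the partition into singletons works. Between these lie patterns such as
\[
x,\quad x+y-z,\quad x+y+z,\quad x+2y,\quad y,\quad z.
\]
This pattern is not translation invariant, and it has the quadratic relation $(1,-1,-1,1,-2,2)$, so Fourier uniformity does not control its count. Yet the partition $\{1,2,3,4\},\{5,6\}$ is $2$-admissible and triangular, so (a) applies with $s=2$.

One might expect that (b) only describes patterns that a uniform set can avoid altogether, such as $x,x+y,x+2y,y$ for $s=2$. This is not so.

\begin{theorem}[Unavoidable but exponentially rare]\label{thm:rare}
For every $s\ge2$ there are a pattern $\Psi$ and $c>0$ such that
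\[
0<\rho_{\Psi,s}(\alpha)\le\exp(-\alpha^{-c})
\]
for all sufficiently small $\alpha$. For $s=2$, one can take
\begin{equation}\label{eq:seven}
x,\quad x+5y+z,\quad x+y+3z,\quad x+6y+4z,\quad y,\quad z,\quad y+z.
\end{equation}
\end{theorem}

Thus the quasipolynomial bounds in Szemer\'edi's theorem do not extend to the patterns forced by uniformity.

\subsection{From uniform sets to colorings}

Given a coloring, we say that a copy $x$ is \emph{admissibly colored} if all the points $\psi_i(x)$ are colored, and the partition of $[k]$ according to their colors is $s$-admissible. Merging blocks preserves admissibility. So a copy is admissibly colored exactly when the colors are constant on the blocks of some $s$-admissible partition.

A coloring with few admissibly colored copies gives a uniform set with few copies (Lemma~\ref{lem:construct}). The next theorem says that nothing essentially better can be done. Let $I_N$ be the set of integers in $(-N/2,N/2]$.

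\begin{theorem}[Extracting a coloring]\label{thm:extract}
Let $s\ge2$, $0<\alpha<1$, $r\ge1$, and $\epsilon>0$. For infinitely many $N$ there is a partial $r$-coloring of $I_N$ with at most $(e^{-\alpha r/2}+\epsilon)N$ uncolored points and at most
\[
\big((2r/\alpha)^k\rho_{\Psi,s}(\alpha)+\epsilon\big)N^d
\]
admissibly colored copies $x\in\Z^d$.
\end{theorem}

For even $k$, a $k$-AP is \emph{symmetrically colored} if its $i$-th and $(k+1-i)$-th terms have the same color for every $i$. Deng, Tidor, and Zhao showed that if $N^{o(1)}$ colors suffice to avoid non-trivial symmetrically colored $k$-APs in $[N]$, then $\rho_k$ decays faster than every power. They proved a converse for sets of the form $\{n:(n/N,n^{k-2}/N)\in S\}$ with $S\subset\T^2$ fixed \cite[Theorem 2.9]{DTZ}. Theorem~\ref{thm:extract} gives the converse for all sets.

\begin{corollary}\label{cor:equiv}
Let $k\ge4$ be even. Then $\rho_k(\alpha)$ decays faster than every power of $\alpha$ if and only if $[N]$ has an $N^{o(1)}$-coloring without non-trivial symmetrically colored $k$-APs.

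Moreover, let $M(r)$ be the largest $M$ such that $[M]$ has a coloring with at most $r$ colors and no non-trivial symmetrically colored 4-APs. There are $C,c>0$ such that, for all sufficiently small $\alpha$,
\[
\alpha^{13}M(\alpha^{-2})^{-3}\le\rho_4(\alpha)\le C\,M(c\alpha^{-1/2})^{-1}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:gap} does not separate polynomial from quasipolynomial decay, so it does not itself answer Ruzsa's question. Our proof of positivity in Theorem~\ref{thm:rare} gives no explicit bound. The preprint~\cite{OAI26} is used only for Theorem~\ref{thm:gap}(a) and for the displayed lower bound in Corollary~\ref{cor:equiv}.
\end{remark}

The construction in Section~\ref{sec:construct} extends those of Gowers, Ruzsa, and~\cite{DTZ}, and the coloring by scales used there is a variant of the classical obstruction to partition regularity~\cite{Rad33}. Section~\ref{sec:model} builds a model for an arbitrary uniform set. It is a version of Altman's regularity and counting lemmas for non-flag systems~\cite{Alt22b}, which extend those of Green and Tao~\cite{GT10a}. We prove the form that we need, in which the groups are graded. The grading lets us move the points of each admissible block independently without changing the count. In Section~\ref{sec:extract} we combine this with the idea, from~\cite[Section 6]{DTZ}, of coloring a point by sampling its fiber. Sections~\ref{sec:lower} and~\ref{sec:rare} prove Theorems~\ref{thm:gap}(a) and~\ref{thm:rare}.

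\section{Constructing uniform sets}\label{sec:construct}

Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and let $\norm{t}$ be the distance from $t$ to the nearest integer. Let $V^j\subset\Q^k$ be the span of the vectors $\Psi(x)^j=(\psi_i(x)^j)_{i\in[k]}$, and put $V=V^1$. The relations of degree $j$ form the orthogonal complement of $V^j$. Hence
\begin{equation}\label{eq:adm}
\cP\text{ is $s$-admissible}\quad\Longleftrightarrow\quad 1_B\in V^j\text{ for all $B\in\cP$ and $j\ge s$}.
\end{equation}
By polarization, the coordinatewise products of vectors from $V^i$ and $V^j$ span $V^{i+j}$.

\begin{lemma}[From colorings to uniform sets]\label{lem:construct}
There is $C$ such that the following holds for all $r\ge2$ and $0<\alpha\le r^{-C}$. Given an $r$-coloring $\chi$ of $\Z/N\Z$, there is a set $A\subset\Z/N\Z$ with $\norm{1_A-\alpha}_{U^s}=o_{N\to\infty}(1)$ in which every copy of $\Psi$ is admissibly colored.
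\end{lemma}

\begin{proof}
Let $J=\{s,\dots,s+k\}$. For each $j\in J$, fix an integer basis for the relations of degree $j$. Let $L\ge1$ be an integer bounding the $\ell^1$ norms of all these basis vectors. Put
\[
R=2Lr^{k-1},\qquad q=R^k,\qquad y_b=\sum_{t=0}^{k-1}b^tR^t\quad(b\in[r]).
\]
Suppose that $\xi$ is one of the basis vectors and $\sum_i\xi_iy_{b_i}\equiv0\pmod q$. Each sum $\sum_i\xi_ib_i^t$ is less than $R$ in absolute value, so these sums vanish for $t=0,1,\dots,k-1$ in turn. By the Vandermonde determinant,
\begin{equation}\label{eq:classsum}
\sum_{i:\,b_i=b}\xi_i=0\qquad\text{for every }b\in[r].
\end{equation}

If $C$ is large, there is a smooth $\phi\colon\T^J\to[0,1]$ with integral $\alpha$ supported on $[0,1/(2Lq)]^J$. Choose $\theta_j\in\Z/N\Z$ for $j\in J$ independently and uniformly, and set
\[
f(n)=\phi\big((\theta_jn^j/N-y_{\chi(n)}/q)_{j\in J}\big).
\]
Let $x$ be a copy in the support of $f$, and let $\xi$ be a basis relation of degree $j$. Since $\sum_i\xi_i\theta_j\psi_i(x)^j=0$, we have $\norm{\sum_i\xi_iy_{\chi(\psi_i(x))}/q}\le1/(2q)$. So \eqref{eq:classsum} holds with $b_i=\chi(\psi_i(x))$, and $x$ is admissibly colored.

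Expanding $\phi$ in a Fourier series writes $f-\alpha$ as an absolutely convergent combination of the functions
\[
1_{\chi(n)=b}\;e\Big(\sum_{j\in J}t_j\theta_jn^j/N\Big),\qquad b\in[r],\quad t\in\Z^J\setminus\{0\}.
\]
Suppose that $t_j\ne0$. The average over $\theta_j$ of the $2^s$-th power of the $U^s$ norm of this function is at most the proportion of $(n,h_1,\dots,h_s)$ at which $t_j\Delta_{h_1}\cdots\Delta_{h_s}n^j$ vanishes modulo $N$, where $\Delta_h$ is the additive difference operator. This is a nonzero integer polynomial, because $j\ge s$. So the proportion is $o(1)$, as one sees by reducing modulo the largest prime power dividing $N$. Thus $\norm{f-\alpha}_{U^s}=o(1)$ for some $\theta$. Finally, put each $n$ in $A$ independently with probability $f(n)$. Then $\norm{1_A-f}_{U^s}=o(1)$ with high probability.
\end{proof}

\begin{lemma}[Coloring by scales]\label{lem:scales}
Suppose that no $s$-admissible partition is triangular. Then for all $T\ge1$ and $N$, there is an $O(T)$-coloring of $\Z/N\Z$ in which the admissibly colored copies have density $O(e^{-T}+1/N)$.
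\end{lemma}

\begin{proof}
Fix an $s$-admissible partition $\cP$. For a union of blocks $Q$, let $V_Q$ be the projection of $V$ to the coordinates in $Q$. Start with $Q=[k]$. As long as $V_Q$ contains a nonzero vector that is constant on blocks, declare its support to be the next level and remove this support from $Q$. Since $\cP$ is not triangular, we stop at some $Q\ne\emptyset$. Then $W=V_Q\otimes\R$ contains no nonzero vector that is constant on blocks.

Let $\overline W$ be the image of $W$ in $\T^Q$, which is a subtorus. Its points that are constant on blocks form a closed subgroup with trivial Lie algebra. This subgroup is finite, so it is annihilated by some positive integer $M$. Choose $0<\delta<1/2$ such that every vector in $(-\delta,\delta)^Q$ whose image lies in $\overline W$ belongs to $W$. By compactness, the following hold for small $\epsilon>0$.
\begin{enumerate}[(i)]
\item If $u\in\overline W$ varies by at most $\epsilon$ on each block, then $\norm{Mu_i}<\delta$ for all $i\in Q$.
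\item No nonzero $z\in W$ varies by at most $2\epsilon\norm{z}_\infty$ on each block.
\end{enumerate}
We may use the same $M$ and $\epsilon$ for all of the finitely many $\cP$.

Let $z(n)\in(-1/2,1/2]$ represent $Mn/N$. Divide $\T$ into arcs of length at most $\epsilon$. The color of $n$ records the arc containing $n/N$, and whether $|z(n)|<e^{-T}$. If $|z(n)|\ge e^{-T}$, it also records the sign of $z(n)$ and $\lfloor\epsilon^{-1}\log|z(n)|\rfloor$. This uses $O(T)$ colors.

Consider a copy $x$ whose colors are constant on the blocks of $\cP$. By (i), the vector $z=(z(\psi_i(x)))_{i\in Q}$ lies in $W$. It varies by at most $\max(2e^{-T},\epsilon\norm z_\infty)$ on each block, so (ii) gives $\norm z_\infty<e^{-T}/\epsilon$. For each $i$, the element $M\psi_i(x)$ is uniformly distributed on a subgroup of $\Z/N\Z$ of bounded index. So this event has probability $O(e^{-T}+1/N)$.
\end{proof}

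\begin{proof}[Proof of Theorem~\ref{thm:gap}(b)]
Apply Lemma~\ref{lem:construct} to the coloring from Lemma~\ref{lem:scales}, with $T$ a small constant times $\alpha^{-1/C}$.
\end{proof}

\section{A graded model for uniform sets}\label{sec:model}

\subsection{Graded groups}

Fix $D=k$. A \emph{graded group} $G$ is given by a finite-dimensional rational Lie algebra $\g=\g_1\oplus\dots\oplus\g_D$ with $[\g_i,\g_j]\subset\g_{i+j}$, where $\g_j=0$ for $j>D$. For a commutative $\Q$-algebra $R$, the group $G(R)$ is $\g\otimes R$ with the Baker--Campbell--Hausdorff product. For $z\in R$, the \emph{dilation} $\delta_z$ multiplies the degree $j$ component by $z^j$. It is an endomorphism of $G(R)$.

It is convenient to handle all lattices in $G(\R)$ at once. Let $\Ad=\R\times\Ad_f$ be the ring of adeles of $\Q$, and let $\Omega=[-1/2,1/2]\times\widehat\Z$. Up to a null set, $\Omega$ is a fundamental domain for $\Ad/\Q$. Put
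\[
X_G=G(\Ad)/G(\Q),
\]
with base point $o$. We use the following standard facts, valid for any rational nilpotent Lie algebra (see~\cite[Chapters 5 and 7]{PR94}). The space $X_G$ is compact and has a unique invariant probability measure $\mu$. Each nilmanifold $G(\R)/\Gamma$ with $\Gamma\subset G(\Q)$ is a $G(\R)$-equivariant factor of $X_G$, and the functions lifted from these factors are dense in $C(X_G)$. A surjection $G\to G'$ with kernel $K$ induces a measure-preserving map $X_G\to X_{G'}$. Its fibers are the $K(\Ad)$-orbits, and each carries a unique invariant probability measure, which we call uniform.

\begin{lemma}\label{lem:random}
Let $K$ be a normal subgroup of $G$. Let $w_1,\dots,w_n$ be a basis of its Lie algebra such that $w_i,\dots,w_n$ span an ideal of $\g$ for each $i$. Let
\[
u=\exp(t_1w_1)\cdots\exp(t_nw_n),
\]
with $t_1,\dots,t_n$ independent and uniform in $\Omega$. Then for every $x\in X_G$, the point $ux$ is uniformly distributed on $K(\Ad)x$.
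\end{lemma}

\begin{proof}
By induction on $n$, the claim holds modulo $w_n$. The vector $w_n$ is central, so $X_G$ is a principal $\Ad/\Q$-bundle over this quotient. The last factor of $u$ makes the law of $ux$ invariant under $\Ad/\Q$. These two properties determine the law.
\end{proof}

Such a basis always exists, since $\g$ is nilpotent. Let $H$ be the normal subgroup of $G$ with Lie algebra $\bigoplus_{j\ge s}\g_j$. For a function $F$ on $\Omega\times X_G$, let $\overline F$ be its average over the $H(\Ad)$-orbits.

Let $G^\Psi\subset G^k$ be the graded group with Lie algebra
\[
\g^\Psi=\bigoplus_j\g_j\otimes V^j\subset\g\otimes\Q^k.
\]
It surjects onto each of the $k$ factors. For $u\in G(R)$ and $x\in\Q^d$, it contains
\[
u^x:=\big(\delta_{\psi_1(x)}(u),\dots,\delta_{\psi_k(x)}(u)\big).
\]
By \eqref{eq:adm}, if $\cP$ is $s$-admissible then
\begin{equation}\label{eq:blocks}
(h_1,\dots,h_k)\in G^\Psi(\Ad)\quad\text{whenever the $h_i\in H(\Ad)$ are constant on the blocks of $\cP$}.
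\end{equation}

Let $Z$ be the set of $z\in\R^d\times\widehat\Z^d$ such that the real part of each $\psi_i(z)$ lies in $(-1/2,1/2)$. For functions $F_i$ on $\Omega\times X_G$, and functions $f_i$ on $\Z$ supported on $I_N$, define
\begin{align*}
\Lambda_G(F_1,\dots,F_k)&=\int_Z\int_{X_{G^\Psi}}\prod_iF_i(\psi_i(z),x_i)\,d\mu(x)\,dz,\\
\Lambda^\circ(f_1,\dots,f_k)&=N^{-d}\sum_{x\in\Z^d}\prod_if_i(\psi_i(x)).
\end{align*}
Here $x_i\in X_G$ is the $i$-th coordinate of $x$. We write a single argument when all $k$ are equal. Identifying $\Z/N\Z$ with $I_N$, distinct copies over $\Z$ remain distinct modulo $N$, so $\Lambda^\circ(1_A)\le\Lambda_\Psi(A)$.

\subsection{Equidistribution}

For the rest of this section we work with ultralimits, as in~\cite[Appendix A]{GTZ12}. Thus $N$ is an unbounded limit integer, a star denotes an ultrapower, and $\st$ is the standard part. An element is \emph{bounded} if it lies in the ultrapower of a compact set. Graded groups and continuous functions are always standard. For $n\in I_N$, put $\iota(n)=(n/N,n)\in{}^*\Omega$.

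Given $a\in{}^*G(\R)$ and a continuous $F\colon\Omega\times X_G\to\R$, we call
\[
F_a(n)=F(\iota(n),\delta_n(a)o),\qquad n\in I_N,
\]
a \emph{structured function}. Taking direct products of groups shows that these functions form a vector space.

We say that $a=(a_1,\dots,a_D)$ is \emph{irrational} if there is no $j$ and no nonzero linear map $\eta\colon\g_j\to\Q$ vanishing on $[\g,\g]\cap\g_j$ for which $\norm{\eta(a_j)}=O(N^{-j})$.

We need the quantitative Leibman theorem~\cite[Theorem 8.6]{GT12}, in the case of equal side lengths proved in the erratum. It says the following. Let $p$ be a polynomial map from $\Z^d$ to a fixed filtered nilpotent Lie group with lattice $\Gamma$, and suppose that $(p(x)\Gamma)_{x\in[M]^d}$ is not $\delta$-equidistributed. Then there is a non-trivial continuous homomorphism $\eta$ to $\R$ with $\eta(\Gamma)\subset\Z$, from a finite set depending on $\delta$, such that for each multi-index $\kappa\ne0$ the coefficient of $\binom x\kappa$ in $\eta\circ p$ is within $O_\delta(M^{-|\kappa|})$ of an integer.

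\begin{lemma}[Counting]\label{lem:count}
If $a$ is irrational, then for all continuous $F,F_1,\dots,F_k$,
\[
\st\E_{n\in I_N}F_a(n)=\int_{\Omega\times X_G}F
\qquad\text{and}\qquad
\st\Lambda^\circ\big((F_1)_a,\dots,(F_k)_a\big)=\Lambda_G(F_1,\dots,F_k).
\]
\end{lemma}

\begin{proof}
We prove the second identity. The first is the same argument for the single form $\psi(x)=x$. Split the range of $x$ into small cubes and residue classes. It is then enough to show that $a^{x_0+qx}$, for $x\in[\epsilon N]^d$, equidistributes in $G^\Psi(\R)/\Gamma$ for every lattice $\Gamma\subset G^\Psi(\Q)$, every $x_0$, and all standard $q\ge1$ and $\epsilon>0$.

If not, take $\eta$ from the theorem above, and let $\eta_j$ be its restriction to $\g_j\otimes V^j$. This is a rational linear map. It vanishes on the degree $j$ part of $[\g^\Psi,\g^\Psi]$, which equals $([\g,\g]\cap\g_j)\otimes V^j$ because products from $V^i$ and $V^{j-i}$ span $V^j$. Let $j$ be maximal with $\eta_j\ne0$, and write $\Psi(x)^j=\sum_{|\kappa|=j}v_\kappa x^\kappa$. The $v_\kappa$ span $V^j$, so $\eta_j(\,\cdot\otimes v_\kappa)\ne0$ for some $\kappa$. The coefficient of $\binom x\kappa$ in $\eta(a^{x_0+qx})$ is $\kappa!\,q^j\eta_j(a_j\otimes v_\kappa)$. It is within $O(N^{-j})$ of an integer, contradicting irrationality.
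\end{proof}

\begin{lemma}[Factorization]\label{lem:factor}
Let $a\in{}^*G(\R)$ be irrational, and let $f$ be a structured function, possibly on a different group. Then there are a graded surjection $G'\to G$, an irrational $a'\in{}^*G'(\R)$ mapping to $a$, and a continuous $F'$ with $f=F'_{a'}+o(1)$. If $f=F_b$ with $F$ taking values in $[0,1]$, then so does $F'$.
\end{lemma}

\begin{proof}
Write $f=F_b$ with $b\in{}^*K(\R)$. Consider factorizations $b=\sigma b'\gamma$ in which $\delta_N(\sigma)$ is bounded, $\gamma\in{}^*K(\Q)$ has bounded denominators, and $a'=(a,b')$ lies in ${}^*G'(\R)$ for a graded subgroup $G'\subset G\times K$ that surjects onto $G$. The trivial factorization qualifies. Choose one with $\dim G'$ minimal.

Suppose that $a'$ is not irrational in $G'$, so that $\eta(a'_j)=\epsilon+m$ with $\epsilon=O(N^{-j})$ and $m\in{}^*\Z$. Since $a$ is irrational, $\eta$ does not factor through $\g_j$. So there is $w$ in the kernel of $\g'_j\to\g_j$ with $\eta(w)=1$. Extended by zero in the other degrees, $\eta$ is a homomorphism. Its kernel is a smaller graded subgroup that still surjects onto $G$, and it contains $\exp(-\epsilon w)a'\exp(-mw)$. Absorbing the two outer factors into $\sigma$ and $\gamma$ contradicts minimality. Hence $a'$ is irrational.

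The element $c=(\delta_N(\sigma),\gamma^{-1})$ of ${}^*K(\R)\times{}^*K(\Ad_f)$ is bounded. Multiplying $\delta_n(b)$ on the right by the rational point $\delta_n(\gamma)^{-1}$ gives
\[
\delta_n(b)o=\delta_{\iota(n)}(c)\,\delta_n(b')o.
\]
So we can take $F'(z,x)=F(z,\delta_z(\st c)\pi(x))$, where $\pi\colon X_{G'}\to X_K$ is the natural map.
\end{proof}

\subsection{The model}

We use three further standard results about 1-bounded functions on $I_N$.
\begin{itemize}
\item \emph{Inverse theorem}~\cite[Theorem 1.3]{GTZ12}. If $\norm f_{U^{D+1}}\ge\delta$, then $f$ has correlation at least $c(\delta)>0$ with a 1-bounded nilsequence $F(g^nx)$. Here the $D$-step nilmanifold comes from a finite list depending on $\delta$, and $F$ has Lipschitz constant $O_\delta(1)$.
\item \emph{Its converse}~\cite[Proposition 1.4]{GTZ11}. If $\norm f_{U^s}=o(1)$, then $f$ has correlation $o(1)$ with every polynomial nilsequence of degree at most $s-1$ and bounded complexity.
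\item \emph{Generalized von Neumann theorem}~\cite[Section 7]{GT10b}. We have $\Lambda^\circ(f_1,\dots,f_k)\to0$ as $\min_i\norm{f_i}_{U^{D+1}}\to0$ and $N\to\infty$.
\end{itemize}
We also recall that a bounded function with $U^s$ norm $o(1)$ on $\Z/N\Z$ has $U^s$ norm $o(1)$ on $I_N$. To see this, cut $I_N$ into short intervals and approximate their indicators by trigonometric polynomials.

Up to $o(1)$, the real and imaginary parts of a nilsequence from the inverse theorem are structured. Indeed, lift $x$ to a bounded group element, conjugate $g$ by this lift, and absorb its standard part into $F$. This reduces us to $x=o$. If $\g_{(j)}$ is the lower central series, then $\bigoplus_{j=1}^D\g_{(j)}t^j$ is a graded Lie algebra. Evaluation at $t=1$ is a homomorphism, and it sends $\delta_n(\exp(t\log g))$ to $g^n$.

\begin{proposition}[Model of an extremal sequence]\label{prop:model}
Let $s\ge2$ and $0<\alpha<1$. There are graded surjections $G_1\leftarrow G_2\leftarrow\cdots$, compatible irrational elements $a_t\in{}^*G_t(\R)$, and continuous functions $F_t\colon\Omega\times X_{G_t}\to[0,1]$ with the following properties.
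\begin{enumerate}[(i)]
\item The $F_t$ form a Cauchy sequence in $L^2(\Omega\times\varprojlim X_{G_t})$.
\item $\norm{\overline{F_t}-\alpha}_2\to0$.
\item $\lim_t\Lambda_{G_t}(F_t)\le\rho_{\Psi,s}(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By diagonalization, some sequence $A_N$ attains $\rho_{\Psi,s}(\alpha)$ as a limit. Let $f$ be the ultralimit of the functions $1_{A_N}$ on $I_N$. We use the semi-inner product $\langle f,g\rangle=\st\E_{n\in I_N}f(n)g(n)$.

Choose structured functions $f_t$ such that $\norm{f-f_t}_2^2$ is within $\epsilon_t^2$ of its infimum over all structured functions, where $\epsilon_t\to0$. Truncation does not increase the distance to $f$, so we may assume that they come from $[0,1]$-valued functions. By the parallelogram law, the $f_t$ are Cauchy. Near-minimality also gives
\begin{equation}\label{eq:orth}
|\langle f-f_t,g\rangle|\le\epsilon_t\norm g_2\qquad\text{for every structured }g.
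\end{equation}
Starting from the trivial group, apply Lemma~\ref{lem:factor} to $f_1,f_2,\dots$ in turn. This gives $G_t$, $a_t$, and $F_t$ with $f_t=(F_t)_{a_t}+o(1)$. Then (i) follows from Lemma~\ref{lem:count}.

For (ii), put $g=(\overline{F_t}-\alpha)_{a_t}$. The function $\overline{F_t}$ is continuous by Lemma~\ref{lem:random}, and it factors through $\Omega\times X_{G_t/H_t}$. The group $G_t/H_t$ lives in degrees at most $s-1$. Since $s\ge2$, it follows that $g$ is uniformly approximable by polynomial nilsequences of degree at most $s-1$. Hence $\langle f-\alpha,g\rangle=0$. By Lemma~\ref{lem:count} and \eqref{eq:orth},
\[
\norm{\overline{F_t}-\alpha}_2^2=\langle f_t-\alpha,g\rangle=\langle f_t-f,g\rangle\le\epsilon_t\norm{\overline{F_t}-\alpha}_2.
\]

For (iii), the inverse theorem and \eqref{eq:orth} show that $\st\norm{f-f_t}_{U^{D+1}}\to0$. By Lemma~\ref{lem:count} and the generalized von Neumann theorem,
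\[
\Lambda_{G_t}(F_t)=\st\Lambda^\circ(f_t)\longrightarrow\st\Lambda^\circ(f)\le\rho_{\Psi,s}(\alpha).\qedhere
\]
\end{proof}

\section{Extracting a coloring}\label{sec:extract}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Write $\rho=\rho_{\Psi,s}(\alpha)$, and let $\epsilon'>0$ be small in terms of $\alpha$, $r$, and $\epsilon$. By Proposition~\ref{prop:model}, there are $G$, an irrational $a$, and a continuous $F\colon\Omega\times X_G\to[0,1]$ with
\[
\norm{\overline F-\alpha}_2\le\epsilon'\qquad\text{and}\qquad\Lambda_G(F)\le\rho+\epsilon'.
\]
Let $h_1,\dots,h_r\in H(\Ad)$ be independent copies of the random element from Lemma~\ref{lem:random}, and put $F^b(z,x)=F(z,h_bx)$. Give $n\in I_N$ the least color $b$ with $F^b_a(n)>\alpha/2$, if there is one.

At each point where $\overline F\ge\alpha-\alpha^2/4$, the event $F^b>\alpha/2$ has probability at least $\alpha/2$. So the closed set $\{\max_bF^b\le\alpha/2\}$ has expected measure at most $e^{-\alpha r/2}+16\alpha^{-4}\epsilon'^2$. Fix $h_1,\dots,h_r$ for which the measure is at most this quantity. By Lemma~\ref{lem:count}, the density of uncolored points obeys the same bound, up to $o(1)$.

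Now let $(b_1,\dots,b_k)\in[r]^k$ induce an $s$-admissible partition. By \eqref{eq:blocks}, the element $(h_{b_1},\dots,h_{b_k})$ lies in $G^\Psi(\Ad)$, so it preserves the measure on $X_{G^\Psi}$. Hence
\[
\st\Lambda^\circ(F^{b_1}_a,\dots,F^{b_k}_a)=\Lambda_G(F^{b_1},\dots,F^{b_k})=\Lambda_G(F)\le\rho+\epsilon'.
\]
Each copy with colors $(b_1,\dots,b_k)$ contributes at least $(\alpha/2)^kN^{-d}$ to the left-hand side. There are at most $r^k$ such color vectors, so there are at most $(2r/\alpha)^k(\rho+2\epsilon')N^d$ admissibly colored copies. By \L o\'s's theorem, the conclusion holds for infinitely many finite $N$.
\end{proof}

\begin{lemma}\label{lem:kap}
Let $k\ge4$ be even. If $r$ and $M$ are positive integers with
\[
r\ge2\alpha^{-1}\log(8M)\qquad\text{and}\qquad16M^3(2r/\alpha)^k\rho_k(\alpha)\le1,
\]
then $[M]$ has an $r$-coloring without non-trivial symmetrically colored $k$-APs.
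\end{lemma}

\begin{proof}
The only relations of degree at least $k-2$ for a $k$-AP are the multiples of $\big((-1)^i\binom{k-1}{i-1}\big)_{i\in[k]}$. Since $k$ is even, the partition into pairs $\{i,k+1-i\}$ is $(k-2)$-admissible.

Take a partial coloring from Theorem~\ref{thm:extract}, with $\epsilon$ small and $N$ large. Choose integers $x\in[-N/4,N/4]$ and $y\in[1,N/(4M)]$ uniformly, and give $n\in[M]$ the color of $x+ny$. The probability that some $n$ is uncolored is at most $(2+o(1))M(e^{-\alpha r/2}+\epsilon)<1/3$. Each of the at most $M^2$ increasing $k$-APs in $[M]$ is sent to a different $k$-AP by each of the $(1+o(1))N^2/(8M)$ choices of $(x,y)$. So the probability that one of them is symmetrically colored is at most
\[
(8+o(1))M^3\big((2r/\alpha)^k\rho_k(\alpha)+\epsilon\big)<2/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The ``if'' direction is~\cite[Theorem 1.15]{DTZ}. Conversely, suppose that $\rho_k$ decays faster than every power, and fix $\gamma>0$. For large $M$, Lemma~\ref{lem:kap} applies with $\alpha=M^{-\gamma}$ and $r=\lceil M^{2\gamma}\rceil$.

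The upper bound on $\rho_4$ follows from the construction in~\cite[Sections 3 and 4]{DTZ}. That construction turns an $r$-coloring of $[M]$ into Fourier uniform sets of any density up to $cr^{-2}$ with 4-AP density $O(1/M)$. For the lower bound, put $r=\lfloor\alpha^{-2}\rfloor$ and $M=M(r)+1$. Monochromatic 4-APs are symmetrically colored, so Theorem~\ref{thm:sz} gives $\log M=O(\log^Cr)$. Thus the first hypothesis of Lemma~\ref{lem:kap} holds for small $\alpha$. Its conclusion is false, so the second hypothesis fails. This gives $\rho_4(\alpha)\ge2^{-11}\alpha^{12}M(r)^{-3}$.
\end{proof}

\section{Triangular partitions: a quasipolynomial lower bound}\label{sec:lower}

Write $\tau(\beta)$ for a quantity of the form $\exp(-C\log^C(2/\beta))$, where $C$ may change from line to line. These bounds are closed under products and composition. Theorem~\ref{thm:sz} and Varnavides' averaging argument~\cite{Var59} give the following for each fixed $L$. If $p$ is prime and $S\subset\Z/p\Z$ has density at least $\beta$, then at least $\tau(\beta)p^2$ pairs $(x,y)$ satisfy $x+cy\in S$ for all integers $|c|\le L$.

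The next lemma thickens every point of a configuration into a progression, all with the same difference. It needs only the one-dimensional theorem.

\begin{lemma}[Thickening]\label{lem:thicken}
Fix nonzero integer linear forms $\phi_1,\dots,\phi_J$ on $\Z^n$ and $L\ge1$. Let $p$ be a large prime and let $S_1,\dots,S_J\subset\Z/p\Z$. Suppose that at least a $\beta$ fraction of $x\in(\Z/p\Z)^n$ satisfy $\phi_j(x)\in S_j$ for all $j$. Then at least a $\tau(\beta)$ fraction of $(x,y)\in(\Z/p\Z)^{n+1}$ satisfy
\[
\phi_j(x)+cy\in S_j\qquad\text{for all $j$ and all }|c|\le L.
\]
\end{lemma}

\begin{proof}
Choose $w\in\Z^n$ with $\phi_j(w)\ne0$ for all $j$, and put $M=\prod_j|\phi_j(w)|$. Let $S$ be the set of $x$ in the hypothesis. It has density at least $\beta/2$ on at least a $\beta/2$ fraction of the lines in direction $w$. So a $\tau(\beta)$ fraction of the pairs $(x,y')$ satisfy $x+c'y'w\in S$ for all $|c'|\le LM$. Put $y=My'$, and for each $j$ take $c'=cM/\phi_j(w)$.
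\end{proof}

\begin{lemma}\label{lem:triangular}
Let $\cP$ be triangular. For each $r\ge2$ there is $\delta=\tau(1/r)$ such that the following holds for large $N$. Every partial $r$-coloring of $I_N$ with at most $\delta N$ uncolored points has at least $\delta N^d$ colored copies $x\in\Z^d$ whose colors are constant on the blocks of $\cP$.
\end{lemma}

\begin{proof}
Let $Q_\ell$, $e_\ell$, and $\lambda_B$ be as in the definition. Let $e_{m+1},\dots,e_{m+d}$ be the standard basis of $\Z^d$, and let the corresponding levels be empty. Put $L=\max_{i,\ell}|\psi_i(e_\ell)|$. Choose a prime $p$ between $2(m+d+1)N$ and $4(m+d+1)N$, and view $I_N$ inside $\Z/p\Z$.

We show by induction on $0\le\ell\le m+d$ that colors $b_B$ can be chosen for the blocks in the first $\ell$ levels so that a $\delta_\ell\ge\tau(1/r)$ fraction of $(x_0,\dots,x_\ell)\in(\Z/p\Z)^{\ell+1}$ satisfy the following, for all integers $c_j$ with $|c_j|\le L$:
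\begin{enumerate}[(i)]
\item $x_0+c_1x_1+\dots+c_\ell x_\ell\in I_N$;
\item $\lambda_Bx_j+c_{j+1}x_{j+1}+\dots+c_\ell x_\ell$ has color $b_B$, whenever $B\subset Q_j$ and $j\le\ell$.
\end{enumerate}
For $\ell=0$, take $\delta_0=N/p$. Given the claim for $\ell-1$, apply Lemma~\ref{lem:thicken} to all the forms occurring in it. We obtain a $\tau(\delta_{\ell-1})$ fraction of tuples $(x_0,\dots,x_\ell)$ that satisfy (i), and satisfy (ii) for $j<\ell$.

By (i), the progression $x_0+cx_\ell$ with $|c|\le L$ lies in $I_N$. Since $p>2N$, it is a progression of integers. So $x_\ell$ is represented by an integer with $|x_\ell|<N/(2L)$, and $\lambda_Bx_\ell\in I_N$ for each $B\subset Q_\ell$. One of these points is uncolored for at most a $k\delta$ fraction of all tuples. If $k\delta\le\tau(\delta_{\ell-1})/2$, we may discard those tuples and pigeonhole on the colors of these points. This gives $\delta_\ell=\tau(\delta_{\ell-1})/(2r^k)$. There are boundedly many steps, so a single $\delta=\tau(1/r)$ meets all the requirements, and we may take $\delta\le\delta_{m+d}$.

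For each final tuple, use the small integer representatives to form $x=\sum_{\ell=1}^{m+d}x_\ell e_\ell\in\Z^d$. If $i\in B$, then (ii) says that $\psi_i(x)$ is congruent modulo $p$ to a point of $I_N$ with color $b_B$. Since $|\psi_i(x)|<(m+d)N/2$, it equals that point. Each $x$ arises from at most $p^{m+1}$ tuples, so we obtain at least $\delta p^d\ge\delta N^d$ copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(a)]
Let $\cP$ be $s$-admissible and triangular. Put $r=\lceil\alpha^{-2}\rceil+r_0$, and let $\delta=\tau(1/r)$ be given by Lemma~\ref{lem:triangular}. If the constant $r_0$ is large, then $e^{-\alpha r/2}\le e^{-\sqrt r/2}\le\delta/2$. So Lemma~\ref{lem:triangular} applies to the coloring from Theorem~\ref{thm:extract} with $\epsilon=\delta/2$. The copies it finds are admissibly colored. Hence $\delta\le(2r/\alpha)^k\rho_{\Psi,s}(\alpha)+\delta/2$, which gives $\rho_{\Psi,s}(\alpha)\ge\tau(\alpha)$.
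\end{proof}

\section{Unavoidable patterns that can be exponentially rare}\label{sec:rare}

To prove Theorem~\ref{thm:rare}, we need a lower bound for some patterns with no admissible triangular partition. Theorem~\ref{thm:extract} cannot supply one, because the copies that we seek may all meet the uncolored set. Instead we work in the limit of the models, and place different parts of a copy at widely separated scales, as in the proofs of Rado~\cite{Rad33} and Deuber~\cite{Deu73}. The second hypothesis below is a form of Rado's columns condition.

\begin{lemma}\label{lem:positive}
Suppose that the one-block partition is $s$-admissible. Suppose also that there are a partition $[k]=Q_1\cup\dots\cup Q_m$ and vectors $e_1,\dots,e_m\in\Z^d$ such that
\[
\psi_i(e_1)=\dots=\psi_i(e_{\ell-1})=0\quad\text{and}\quad\psi_i(e_\ell)=1\qquad\text{for all }i\in Q_\ell.
\]
Then $\rho_{\Psi,s}(\alpha)>0$ for all $0<\alpha<1$.
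\end{lemma}

\begin{proof}
\emph{The limit.} Take $G_t$ and $F_t$ from Proposition~\ref{prop:model}. Identify $\Omega$ with $\Ad/\Q$ up to a null set, and absorb it into $X_{G_t}$ by giving each $G_t$ an extra one-dimensional direct factor of degree 1. Since $s\ge2$, this does not change $H_t$. Define
\[
\cG=\varprojlim G_t(\Ad),\qquad X=\varprojlim X_{G_t},
\]
and define $\cG^\Psi$, $X^\Psi$, and $X_H$ in the same way from $G_t^\Psi$ and $H_t$. The $F_t$ converge in $L^2$ to some $F\colon X\to[0,1]$ with $\overline F=\alpha$ almost everywhere.

The extra factor gives a projection $X^\Psi\to(V\otimes\Ad)/V$. The map $\Psi$ identifies $Z$ with an open neighborhood of $0$ in this group, preserving measure. Let $\mathcal O\subset X^\Psi$ be the preimage of this neighborhood. Then
\[
\rho_{\Psi,s}(\alpha)\ge\lim_t\Lambda_{G_t}(F_t)=\int_{\mathcal O}\prod_iF(x_i)\,d\mu(x).
\]
So it suffices to find a random point $x\in\mathcal O$, with absolutely continuous law, such that all $F(x_i)$ are positive with positive probability.

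\emph{Small random elements.} Choose a basis of the Lie algebra of $G_1$ as in Lemma~\ref{lem:random}. Extend it by such bases for the kernels of the maps $G_{t+1}\to G_t$, and lift all these vectors to the inverse limit. The resulting infinite product defines a random $u\in\cG$ such that $ux$ has law $\mu$ for every $x\in X$. Every neighborhood $U$ of the identity has $\PP(u\in U)>0$. If we condition on $u\in U$, then for every $x$ the law of $ux$ is at most $C(U)\mu$, where $C(U)=1/\PP(u\in U)$. The same holds for $\cG^\Psi$ acting on $X^\Psi$.

\emph{Choosing the scales.} Let $T$ be large in terms of $\alpha$ and $m$. Put $\gamma=(\alpha/4)^m/2$ and $\epsilon=\alpha\gamma/(16k)$. We choose neighborhoods $U_1\supset\dots\supset U_{T+1}$ of the identity in $\cG$, and continuous functions $\Phi_1,\dots,\Phi_T$ on $X$, as follows. Start with $U_1$ sufficiently small in terms of $\mathcal O$ and $e_1,\dots,e_m$.

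Given $U_t$, choose a continuous $\Phi\colon X\to[0,1]$ that factors through a finite level of the tower and satisfies $\norm{F-\Phi}_1\le\epsilon/(2C(U_t))$. Put $\Phi_t=\Phi-\overline\Phi+\alpha$. Then $\Phi_t\le2$, we have $\overline{\Phi_t}=\alpha$ everywhere, and
\begin{equation}\label{eq:approx}
\norm{F-\Phi_t}_1\le\epsilon/C(U_t).
\end{equation}
By uniform continuity, choose $U_{t+1}$ so that
\begin{equation}\label{eq:cont}
|\Phi_t(wx)-\Phi_t(x)|\le\alpha/8\qquad\text{for all }x\in X
\end{equation}
whenever $w$ is a product of at most $m$ elements $\delta_\lambda(u)$, with $u\in U_{t+1}$ and $\lambda$ among the numbers $\psi_i(e_\ell)$. Note that $\lambda=1$ is among these numbers.

\emph{The random copy.} Choose the following independently. Let $y$ be uniform on $X_H\subset X$. For $t\le T$, let $u_t$ be the random element of $\cG$ conditioned to lie in $U_t$. Let $\sigma$ be the random element of $\cG^\Psi$ conditioned to have all $k$ coordinates in $U_{T+1}$.

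Since $H$ is normal, for fixed $u_t$ the point $u_ty$ is uniform on an $H$-orbit. So $\E\Phi_t(u_ty)=\alpha$, and the event $E_t=\{\Phi_t(u_ty)\ge\alpha/2\}$ has probability at least $\alpha/4$. By H\"older's inequality, $\E(\sum_t1_{E_t})^m\ge(\alpha T/4)^m$. As $T$ is large, there are therefore indices $t_1<\dots<t_m$ with
\[
\PP(E_{t_1}\cap\dots\cap E_{t_m})\ge\gamma.
\]
By \eqref{eq:blocks} for the one-block partition, $(y,\dots,y)$ is a point of $X^\Psi$. Define
\[
x=\sigma\,u_{t_m}^{e_m}\cdots u_{t_1}^{e_1}\,(y,\dots,y)\in X^\Psi.
\]
The factor $\sigma$ makes the law of $x$ absolutely continuous, and the choice of $U_1$ ensures that $x\in\mathcal O$.

For $i\in Q_\ell$, the hypothesis on $e_1,\dots,e_\ell$ gives
\[
x_i=w_iu_{t_\ell}y,\qquad w_i=\sigma_i\,\delta_{\psi_i(e_m)}(u_{t_m})\cdots\delta_{\psi_i(e_{\ell+1})}(u_{t_{\ell+1}}).
\]
On $E_{t_\ell}$, we have $\Phi_{t_\ell}(x_i)\ge3\alpha/8$ by \eqref{eq:cont}. Since $u_{t_\ell}$ is independent of $(w_i,y)$, the law of $x_i$ is at most $C(U_{t_\ell})\mu$. By \eqref{eq:approx} and Markov's inequality, $|F(x_i)-\Phi_{t_\ell}(x_i)|\le\alpha/8$ except with probability at most $8\epsilon/\alpha$. Hence $F(x_i)\ge\alpha/4$ for all $i$ with probability at least $\gamma-8k\epsilon/\alpha=\gamma/2$.
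\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rare}]
We give patterns containing the forms $y$, $z$, $y+z$ with two properties: the one-block partition is $s$-admissible, and every $s$-admissible partition puts these three forms in one block. The three forms cannot take a common nonzero value, so no $s$-admissible partition is triangular. The upper bound then follows from Theorem~\ref{thm:gap}(b).

In our patterns, every other form is $x$ or $x'$ plus a linear form in $y$ and $z$. Let $Q_1$ consist of these other forms, let $Q_2=\{y,y+z\}$, and let $Q_3=\{z\}$. Let $e_1$ set $x=x'=1$, let $e_2$ set $y=1$, and let $e_3$ set $z=1$, with the remaining variables zero in each case. Positivity then follows from Lemma~\ref{lem:positive}.

First consider \eqref{eq:seven}. Its first four forms are $x$, $x+a$, $x+b$, $x+a+b$, where $a=5y+z$ and $b=y+3z$. Since
\[
2ab=16(y+z)^2-6y^2-10z^2,
\]
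the vector $\xi=(1,-1,-1,1,6,10,-16)$ is a quadratic relation. In any relation of degree $j\ge2$, the coefficients of $x^j$ and $x^{j-1}$ force the first four entries to be proportional to $(1,-1,-1,1)$. If $j\ge3$, the coefficient of $x^{j-2}$ forces them to vanish. The powers $y^j,z^j,(y+z)^j$ are linearly independent, so up to scaling $\xi$ is the only nonzero relation of degree at least 2. Its entries sum to zero. Subsums of its first four entries lie in $[-2,2]$, while nonempty proper subsums of its last three have absolute value at least 6. Both properties follow.

For general $s\ge2$, take the forms $y$, $z$, $y+z$ together with
\[
x+2iy,\qquad x+2iz,\qquad x'+2iz,\qquad x'+2i(y+z)\qquad(1\le i\le s).
\]
Taking $s$-th differences gives the relation
\begin{equation}\label{eq:rel}
\sum_{i=1}^s(-1)^{s-i}\binom si\big((x+2iy)^s-(x+2iz)^s\big)-2^ss!\,(y^s-z^s)=0,
\end{equation}
and a second one with $(x',z,y+z)$ in place of $(x,y,z)$. Consider any relation of degree $j\ge s$, and let $\xi_1,\dots,\xi_s$ be its entries on one of the four families. The terms of degree $j-t$ in $x$ or $x'$ give $\sum_i\xi_ii^t=0$ for $1\le t\le j-1$. If $j>s$, all these entries vanish. If $j=s$, they are a multiple of $\big((-1)^{s-i}\binom si\big)_{i\in[s]}$. This vector has nonzero sum, so the coefficients of $x^s$ and $x'^s$ force the two families sharing a variable to have opposite multiples. Hence our two relations span all relations of degree at least $s$.

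Each of the two has entries summing to zero, so the one-block partition is $s$-admissible. In \eqref{eq:rel}, any subsum of the entries on forms involving $x$ has absolute value at most $2^s-1<2^ss!$. So $y$ and $z$ lie in the same block of any $s$-admissible partition. The second relation gives the same conclusion for $z$ and $y+z$.
\end{proof}

\end{document}
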